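\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Osc}{\mathcal O}
\DeclareMathOperator*{\essinf}{ess\,inf}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\Large Existence and interior regularity for steady flows\\
with viscous heating and a temperature-dependent\\[1mm] power-law index}
\end{center}
\begin{center}
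Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\it Keywords:} thermorheological fluids, Navier--Stokes--Fourier system, viscous heating, variable exponent, Lavrentiev phenomenon, defect measure, weak solutions, Korn's inequality.

\begin{center}{\bf Abstract}\end{center}
We study the steady three-dimensional motion of an incompressible fluid whose power-law index depends on the temperature, while the temperature is produced by viscous dissipation. We prove that weak solutions exist for bounded forces of any size, with no defect measure in the heat equation. Velocity and temperature are locally H\"older continuous. Inertia is included when the index stays above $9/5$. A regularized system first gives a generalized solution whose heat source is a measure. We then show that every generalized solution is regular in the interior, by an energy argument for weighted strains and stresses along blow-up sequences. Velocity and pressure are controlled by interpolation on random tetrahedral meshes whose faces avoid the points where the dissipation concentrates.

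\section{Introduction}

Polymer melts and lubricants are heated by their own internal friction, and the heat changes the way they flow. A common description is the power law
\begin{equation}\label{eq:power}
S=\nu(\theta)\,|Du|^{p(\theta)-2}Du ,
\end{equation}
where $S$ is the viscous stress, $Du$ the strain rate and $\theta$ the temperature. The dissipation $S:Du$ is the source term of the heat equation. Thus the temperature determines the function space of the velocity, and the velocity determines the temperature through a term which is merely integrable.

For a \emph{constant index} $p$, steady flows with viscous heating exist for large data; see Baranger and Mikeli\'c \cite{BM95} and Consiglieri \cite{Con97}. For unsteady heat-conducting flows we refer to \cite{BFM09,ABL24}. For a \emph{prescribed index} $p(x)$ there is a well developed theory when $p$ is at least log-H\"older continuous \cite{AM02,DHHR11}. Without such a condition smooth functions need not be dense in the energy space. This Lavrentiev phenomenon was found by Zhikov \cite{Zhi86}, and it is not tied to a particular range of exponents \cite{BDS20}.

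Less is known for an \emph{index depending on the temperature}. Zhikov \cite{Zhi97} solved the Stokes version of the problem by Meyers-type estimates, under a smallness assumption. Antontsev and Rodrigues \cite{AR06} allow large data, but prescribe the heat source instead of taking $S:Du$. For a scalar analogue, the thermistor problem, Zhikov \cite{Zhi08,Zhi11} removed smallness by writing the heat source as a divergence, a device going back to \cite{HRS93}. The source is then a measure which might exceed the true dissipation. Related scalar models are studied in \cite{BGL16,PU20}. To our knowledge, it has remained open whether the three-dimensional flow problem with the law \eqref{eq:power} and the source $S:Du$ is solvable for large data, even without inertia.

The difficulty is a circular one. To identify the limit of the dissipation along approximate solutions, one tests the limit momentum equation with the velocity. This requires a regular exponent $p(\theta)$. But regularity of $\theta$ requires more than an $L^1$-bound on the dissipation.

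Our starting point is the work of Bonetti, Heinemann, Kraus and Segatti \cite{BHKS15} on damage in solids. Their elastic energy passes from quadratic to subquadratic growth according to an internal variable which is not known to be continuous. They add a term of higher growth and take weak limits of \emph{weighted} strains and stresses. They then test the balance of forces with the solution, before and after the limit, and conclude from lower semicontinuity that no energy is lost. We apply this argument to \emph{blow-up sequences}. There the variable index turns into a weight, the limit index is constant, and the critical test becomes admissible.

In this way we prove large-data existence, and interior H\"older continuity, when
\[
1<\alpha\le p(\theta)\le\beta<\frac{3\alpha}{3-\alpha}
\]
and the derivatives of $p$ and $\nu$ have a non-increasing integrable majorant. Heat convection is included for $\alpha>3/2$. Inertia is included for $\alpha>9/5$, the classical threshold for testing the convective term with the velocity.

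The weights which arise are exponentials of the rescaled temperature. They can be controlled only outside an exceptional set of small one-dimensional content, which may be dense. Korn's inequality and the pressure estimate are nonlocal, and there is no maximum principle for the velocity. The main new tool is Lemma \ref{lem:ext}, which gives both estimates without using any information on the exceptional set. Its proof draws on the random grids of Federer and Fleming \cite{FF60}, on interpolation along edges which avoid a crack \cite{Cha04,CFI17}, and on truncation of solenoidal fields by fluxes through triangles \cite{BGS23}. Cut-off functions which vary only on favorable slices are used in \cite{BS21}.

Section \ref{sec:model} contains the model, the assumptions, the notions of solution and the main results. Section \ref{sec:proof} contains the proofs.

\section{Modeling}\label{sec:model}

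The fluid fills a bounded Lipschitz domain $\Omega\subset\R^3$. Its state consists of the velocity $u:\Omega\to\R^3$, the pressure $\pi:\Omega\to\R$ and the excess $\theta:\Omega\to[0,\infty)$ of the temperature over that of the wall. The strain rate $Du=\frac12(\nabla u+\nabla u^T)$ takes values in the space $\M$ of symmetric trace-free $3\times3$ matrices.

\subsection{Potentials and balance equations}

The viscous stress derives from a convex potential $W(\theta,\cdot)$. Given a force $f$ and constants $\Rey,\Pe\ge0$, the Reynolds and P\'eclet numbers, we consider
\begin{equation}\label{S0}\tag{$S_0$}
\left\{
\begin{aligned}
&\textit{Incompressibility:}& \Div u&=0,\\
&\textit{Balance of momentum:}& \Rey\,\Div(u\otimes u)-\Div S+\nabla\pi&=f,\\
&\textit{Constitutive law:}& S&=W_{,E}(\theta,Du),\\
&\textit{Heat equation:}& \Pe\,u\cdot\nabla\theta-\Delta\theta&=S:Du
\end{aligned}\right.
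\end{equation}
in $\Omega$, with $u=0$ and $\theta=0$ on $\partial\Omega$.

The \emph{regularized system} $(S_\eps)$, $0<\eps\le1$, is obtained by two changes. The potential $W$ is replaced by $W+\frac\eps\beta|E|^\beta$. The heat source is replaced by $\varrho_\eps*\mu_\eps$, where $\varrho_\eps$ is a standard mollifier and
\[
\mu_\eps=\big(W_{,E}(\theta,Du):Du+\eps|Du|^\beta\big)\mathbf 1_\Omega .
\]

\subsection{Notation}

\begin{tabular}{ll}
$q'$, $q^*$ & conjugate exponent $\frac q{q-1}$ and Sobolev exponent $\frac{3q}{3-q}$\\[1mm]
$B_r(x)$, $B_r$ & open balls with centers $x$ and $0$\\[1mm]
$(g)_A=\fint_Ag$ & mean value, taken on a simplex with respect to its own dimension\\[1mm]
$\sigma^\dev$ & $\sigma-\frac13(\operatorname{tr}\sigma)I$\\[1mm]
$W_{,E}$, $W^*$ & derivative and convex conjugate of $W$ in the variable $E\in\M$\\[1mm]
$I_im$ & Riesz potential $|\cdot|^{i-3}*m$ of a measure $m$, for $i=1,2$
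\end{tabular}\\[2mm]
A rigid motion is an affine field $R$ with $DR=0$. The divergence of a matrix field is taken row by row. Constants $c,C>0$ may change from line to line.

\subsection{Assumptions}\label{sec:ass}

\begin{enumerate}
\item[(i)] \textit{Force.} $f\in L^\infty(\Omega;\R^3)$.
\item[(ii)] \textit{Index and consistency.} The functions $p,\nu:[0,\infty)\to\R$ satisfy, for some $\alpha\in(1,3)$,
\begin{gather}
\alpha\le p\le\beta<\alpha^*,\qquad 0<\nu_1\le\nu\le\nu_2,\tag{A1}\label{A1}\\
\alpha>3/2\ \text{ if }\Pe>0,\qquad \alpha>9/5\ \text{ if }\Rey>0.\tag{A2}\label{A2}
\end{gather}
There is a non-increasing integrable function $h:[0,\infty)\to(0,\infty)$ with
\begin{equation}\tag{A3}\label{A3}
|p(t_1)-p(t_2)|+|\nu(t_1)-\nu(t_2)|\le h(t)\,|t_1-t_2|\qquad\text{for all }t_1,t_2\ge t\ge0.
\end{equation}
\item[(iii)] \textit{Potential.} $W:[0,\infty)\times\M\to[0,\infty)$ is convex in $E$, both $W$ and $W_{,E}$ are continuous, $W(t,0)=0$, and
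\begin{equation}\tag{A4}\label{A4}
\frac{p(t)\,W(t,E)}{\nu(t)\,|E|^{p(t)}}\to1\qquad\text{as }|E|\to\infty,\text{ uniformly in }t.
\end{equation}
\end{enumerate}

Condition \eqref{A3} holds for all bounded Lipschitz functions which are convex or concave for large $t$, and for Arrhenius laws $a_1+a_2\exp(a_3/(t+t_0))$ with $t_0>0$. Condition \eqref{A4} covers \eqref{eq:power} and the Carreau law $S=\nu(\theta)(1+|Du|^2)^{(p(\theta)-2)/2}Du$.

Put $k=\nu^{1/p}$. By \eqref{A4} and convexity, for every $\eta>0$,
\begin{equation}\label{eq:asym}
\Big|W(t,E)-\tfrac1{p(t)}|k(t)E|^{p(t)}\Big|\le\eta\,|k(t)E|^{p(t)}+C_\eta .
\end{equation}
In particular,
\begin{equation}\label{eq:growth}
W(t,E)+W^*(t,S)\ge c\big(|E|^{p(t)}+|S|^{p(t)'}\big)-C,\qquad |W_{,E}(t,E)|\le C(1+|E|^{\beta-1}).
\end{equation}
By \eqref{A1} and \eqref{A2} we can fix $s\in(\beta,\alpha^*)$ with $s>3$ if $\Pe>0$ and $s>2\alpha'$ if $\Rey>0$. Set $s_0=s$ if $\Pe>0$ and $s_0=4$ otherwise. Then $s_0>3$, and $\Pe\,u\in L^{s_0}$ for every $u\in W^{1,\alpha}$. We also fix $\delta\in(0,1]$ such that
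\begin{equation}\label{eq:delta}
2-\tfrac3\alpha>(3+\delta)\big(\tfrac2\alpha-1\big)\qquad\text{if }\Rey>0 .
\end{equation}
This is possible because for $\delta=0$ the inequality reads $\alpha>9/5$.

Finally, extend $f$ by zero and integrate $-f_i$ in the variable $x_i$. This gives a bounded diagonal matrix field $F_0$ with $\Div F_0=-f$. We write
\[
F(u)=\Rey\,u\otimes u+F_0 .
\]
The map $u\mapsto F(u)$ is continuous from $L^s(\Omega)$ to $L^{\alpha'}(\Omega)$.

\subsection{Weak formulation}

The following identity is the one which the Lavrentiev phenomenon can destroy.

\begin{proposition}\label{prop:test}
Let $U\subset\R^3$ be bounded and open, let $q:U\to[\alpha,\beta]$ be locally H\"older continuous, and let $1<a<\infty$. Suppose that $v\in W^{1,1}\cap L^a(U;\R^3)$ and $\sigma\in L^{a'}(U;\R^{3\times3}_{\rm sym})$ are divergence-free, and that $|Dv|^q+|\sigma^\dev|^{q'}\in L^1(U)$. Then
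\[
\Div(\sigma v)=\sigma^\dev:Dv\qquad\text{in }\mathcal D'(U).
\]
\end{proposition}

\begin{proof}
The identity holds for the mollifications $v_i$ of $v$, which are smooth and divergence-free. We have $v_i\to v$ in $L^a_\loc$. Mollifications converge in variable exponent Lebesgue spaces with bounded log-H\"older exponent \cite[Section 4.6]{DHHR11}, so $Dv_i\to Dv$ in $L^{q(\cdot)}_\loc$. H\"older's inequality allows us to pass to the limit on both sides.
\end{proof}

Recall the Fenchel--Young inequality $W(t,E)+W^*(t,S)\ge S:E$, in which equality holds exactly when $S=W_{,E}(t,E)$. It suggests a relaxed formulation in the spirit of \cite{Zhi08,BFM09,AF20}.

\begin{definition}[Generalized solution]\label{def:gen}
A tuple $(u,\pi,\theta,S,\mu)$ is a generalized solution of \eqref{S0} if the following holds, with all equations understood in $\mathcal D'(\Omega)$.
\begin{enumerate}
\item[(i)] Spaces: $u\in W^{1,\alpha}_0(\Omega;\R^3)$ with $\Div u=0$, $\pi\in L^{\beta'}(\Omega)$, $S\in L^{\beta'}(\Omega;\M)$, $0\le\theta\in W^{1,q}_0(\Omega)$ for all $q<3/2$, and $\mu$ is a finite non-negative measure on $\Omega$.
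\item[(ii)] Balance of momentum: the field $\sigma:=S-\pi I-F(u)$ satisfies $\Div\sigma=0$.
\item[(iii)] Heat equation: $\Pe\,u\cdot\nabla\theta-\Delta\theta=\mu$.
\item[(iv)] Balance of mechanical energy: $\mu=\Div(\sigma u)+F(u):Du$.
\item[(v)] Dissipation inequality: $\mu\ge W(\theta,Du)+W^*(\theta,S)$ as measures.
\end{enumerate}
\end{definition}

Written out, (iv) is the familiar balance $\mu=\Div\big(Su-\pi u-\frac{\Rey}2|u|^2u\big)+f\cdot u$.

\begin{definition}[Weak solution]\label{def:weak}
A triple $(u,\pi,\theta)$ is a weak solution of \eqref{S0} if $|Du|^{p(\theta)}\in L^1(\Omega)$ and properties (i)--(iv) hold with
\[
S=W_{,E}(\theta,Du)\qquad\text{and}\qquad\mu=S:Du .
\]
\end{definition}

\subsection{Main results}

Both theorems are stated under the assumptions of Section \ref{sec:ass}.

\begin{theorem}[Existence theorem]\label{thm:ex}
For every $f\in L^\infty(\Omega;\R^3)$ the system \eqref{S0} has a weak solution. It satisfies $\int_\Omega S:Du\dd x\le\int_\Omega f\cdot u\dd x$, and $u$ and $\theta$ are locally H\"older continuous.
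\end{theorem}

\begin{theorem}[Regularity theorem]\label{thm:reg}
Every generalized solution satisfies $S=W_{,E}(\theta,Du)$ and $\mu=S:Du$, and hence is a weak solution. Moreover, $\theta\in C^{0,\gamma}_\loc(\Omega)$ for all $\gamma<1$ and $u\in C^{0,\lambda}_\loc(\Omega;\R^3)$ for all $\lambda<1-1/\alpha$.
\end{theorem}

We make no claim about continuity up to $\partial\Omega$. Accordingly, the energy balance is an identity locally in $\Omega$, while its global form is obtained as an inequality.

\section{Existence and regularity of weak solutions of $(S_0)$}\label{sec:proof}

Besides textbook material we use the following results.
\begin{enumerate}
\item[(R1)] \textit{Korn and Ne\v cas inequalities} \cite[Section 14.3]{DHHR11}. Let $U$ be a bounded Lipschitz domain and $1<q<\infty$. If $Dv\in L^q(U)$, then $\|v-R\|_{W^{1,q}}\le C\|Dv\|_{L^q}$ for some rigid motion $R$, and $R=0$ is allowed for $v\in W^{1,q}_0$. If $H\in L^q(U)$ annihilates the gradients of all divergence-free test fields, then $\Div H=\nabla\pi$ with $\|\pi\|_{L^q}\le C\|H\|_{L^q}$. In particular, every divergence-free $\sigma\in L^q(U)$ satisfies $\|\sigma-cI\|_{L^q}\le C\|\sigma^\dev\|_{L^q}$ for some $c\in\R$.
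\item[(R2)] \textit{Boccardo--Gallou\"et estimate} \cite{BG89}. If $z\in H^1_0(\Omega)$ and $\int_{\{n\le|z|<n+1\}}|\nabla z|^2\le A$ for all $n\in\mathbb N_0$, then $\|z\|_{W^{1,q}}\le C(A,q,\Omega)$ for $q<3/2$.
\item[(R3)] \textit{Weak Harnack inequality} \cite{Tru73}. Let $r\le1$ and $b\in L^{s_0}(B_{4r};\R^3)$. If $0\le z\in H^1_\loc(B_{4r})$ and $b\cdot\nabla z-\Delta z\ge0$, then $(\fint_{B_r}z^2)^{1/2}\le C\essinf_{B_r}z$. The constant depends only on $s_0>3$ and on a bound for $\|b\|_{L^{s_0}}$.
\item[(R4)] \textit{The Stokes system with constant index} \cite[Section 3]{DK13}. Let $1<q<\infty$. If $v\in W^{1,q}$ is divergence-free and $\int|Dv|^{q-2}Dv:D\varphi=0$ for all divergence-free test fields $\varphi$, then $|Dv|^{(q-2)/2}Dv\in H^1_\loc$. In three dimensions this gives $|Dv|^q\in L^3_\loc$.
\item[(R5)] \textit{Lov\'asz local lemma} \cite{EL75}. Consider finitely many events, each independent of the family of all but at most $d\ge1$ of the others. If each has probability at most $1/(4d)$, then with positive probability none of them occurs.
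\end{enumerate}

We first construct a generalized solution. Let $V$ be the space of divergence-free fields in $W^{1,\beta}_0(\Omega;\R^3)$.

\begin{theorem}[Existence for the regularized system]\label{thm:eps}
The system $(S_\eps)$ has a distributional solution $(u_\eps,\pi_\eps,\theta_\eps)\in V\times L^{\beta'}(\Omega)\times H^1_0(\Omega)$ with $\theta_\eps\ge0$ and $\int_\Omega\pi_\eps=0$.
\end{theorem}

\begin{proof}
Let $(\bar u,\bar\theta)\in L^s\times L^2$ with $\Div\bar u=0$ and $\bar\theta\ge0$. Consider the problem
\[
\int_\Omega\big(W_{,E}(\bar\theta,Du)+\eps|Du|^{\beta-2}Du\big):D\varphi+\Rey\,(\bar u\cdot\nabla u)\cdot\varphi\dd x=\int_\Omega f\cdot\varphi\dd x\qquad\text{for all }\varphi\in V.
\]
The convective form is bounded on $V$ by the choice of $s$, and it vanishes for $\varphi=u$. So the operator is continuous, strictly monotone and coercive, and there is a unique solution $u\in V$. Let $\theta\in H^1_0(\Omega)$ be the Lax--Milgram solution of $\Pe\,u\cdot\nabla\theta-\Delta\theta=\varrho_\eps*\mu_\eps$, where $\mu_\eps$ is formed from $(\bar\theta,Du)$. Testing with the negative part gives $\theta\ge0$. The pair $(u,\theta)$ is bounded in $V\times H^1_0$ independently of $(\bar u,\bar\theta)$, and so lies in a fixed compact subset of $L^s\times L^2$.

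Let $(\bar u_n,\bar\theta_n)\to(\bar u,\bar\theta)$. Then $W_{,E}(\bar\theta_n,Du)\to W_{,E}(\bar\theta,Du)$ in $L^{\beta'}$ by \eqref{eq:growth}. Subtracting the equations, testing with $u_n-u$ and using monotonicity, we get
\[
\int_\Omega\big(|Du_n|^{\beta-2}Du_n-|Du|^{\beta-2}Du\big):D(u_n-u)\dd x\to0 .
\]
Hence $u_n\to u$ in $V$, and then $\theta_n\to\theta$ in $H^1_0$. Schauder's theorem gives a fixed point, and (R1) gives the pressure.
\end{proof}

\begin{lemma}[A-priori estimates]\label{lem:apriori}
Let $S_\eps=W_{,E}(\theta_\eps,Du_\eps)$. For every $q<3/2$, uniformly in $\eps$,
\[
\|\mu_\eps\|_{L^1}+\|u_\eps\|_{W^{1,\alpha}}+\|S_\eps\|_{L^{\beta'}}+\|\pi_\eps\|_{L^{\beta'}}+\|\theta_\eps\|_{W^{1,q}}\le C,\qquad
\big\|\eps|Du_\eps|^{\beta-1}\big\|_{L^{\beta'}}\le C\eps^{1/\beta}.
\]
\end{lemma}

\begin{proof}
Equality in the Fenchel--Young inequality and the test function $u_\eps$ give
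\begin{equation}\label{eq:mueps}
\mu_\eps=W(\theta_\eps,Du_\eps)+W^*(\theta_\eps,S_\eps)+\eps|Du_\eps|^\beta,\qquad\int_\Omega\mu_\eps\dd x=\int_\Omega f\cdot u_\eps\dd x .
\end{equation}
By \eqref{eq:growth} and (R1), the last integral is at most $C(1+\|\mu_\eps\|_{L^1})^{1/\alpha}$. This bounds $\mu_\eps$, $u_\eps$, $S_\eps$ and the regularizing term. The pressure is bounded by (R1). Finally, test the heat equation with $\min\{(\theta_\eps-n)^+,1\}$. The convective term vanishes, and (R2) applies.
\end{proof}

The next lemma will be used twice, for $\eps\to0$ and in the blow-up.

\begin{lemma}[Lower semicontinuity]\label{lem:lsc}
Let $U$ be bounded and open. Let $W_j:U\times\M\to\R$ be Carath\'eodory functions, convex in the second variable, with $c|X|^\alpha-C\le W_j(y,X)\le C(1+|X|^\beta)$. Assume that $W_j(y,\cdot)\to W_\infty(y,\cdot)$ pointwise for a.e.\ $y$. Let $\mu_j$ be non-negative measures of bounded mass with $\mu_j\ge W_j(\cdot,X_j)+W_j^*(\cdot,Y_j)$. Then, along a subsequence, $X_j\rightharpoonup X$ in $L^\alpha$, $Y_j\rightharpoonup Y$ in $L^{\beta'}$, $\mu_j\stackrel*\rightharpoonup\mu_\infty$, and
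\[
\mu_\infty\ge W_\infty(\cdot,X)+W_\infty^*(\cdot,Y).
\]
\end{lemma}

\begin{proof}
We have $c|Y|^{\beta'}-C\le W_j^*(y,Y)\le C(1+|Y|^{\alpha'})$, so the sequences are bounded and the limits exist. For a.e.\ $y$ the convex functions $W_j(y,\cdot)$ converge locally uniformly. They are uniformly superlinear, so their conjugates converge too. For constant $A,B\in\M$,
\[
\mu_j\ge X_j:A-W_j^*(\cdot,A)+Y_j:B-W_j(\cdot,B).
\]
By dominated convergence the same inequality holds in the limit. It then holds a.e.\ for the density of the absolutely continuous part of $\mu_\infty$. Take the supremum over a countable dense set of pairs $(A,B)$.
\end{proof}

\begin{lemma}[Convergence properties]\label{lem:gen}
There is a generalized solution with $\mu(\Omega)\le\int_\Omega f\cdot u\dd x$.
\end{lemma}

\begin{proof}
Along a sequence $\eps\to0$, the five quantities in Lemma \ref{lem:apriori} converge weakly to limits $\mu,u,S,\pi,\theta$, the first in the sense of measures. We may assume that $u_\eps\to u$ in $L^s$ and $\theta_\eps\to\theta$ a.e. Thus $F(u_\eps)\to F(u)$ in $L^{\alpha'}$, and
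\[
\sigma_\eps:=S_\eps+\eps|Du_\eps|^{\beta-2}Du_\eps-\pi_\eps I-F(u_\eps)\rightharpoonup\sigma\qquad\text{in }L^{\beta'}.
\]
This gives (i) and (ii) of Definition \ref{def:gen}. Property (iii) follows since $\Pe\,u_\eps\to\Pe\,u$ in $L^{s_0}$ and $s_0'<3/2$. Testing $\Div\sigma_\eps=0$ with $\phi u_\eps$, $\phi\in C_c^\infty(\Omega)$, shows that $\mu_\eps=\Div(\sigma_\eps u_\eps)+F(u_\eps):Du_\eps$. As $s>\beta$, this identity passes to the limit and gives (iv). Property (v) and the bound on $\mu(\Omega)$ follow from \eqref{eq:mueps} and Lemma \ref{lem:lsc}.
\end{proof}

We turn to regularity. The next three lemmas do not involve the constitutive law.

\begin{lemma}[Estimates for the temperature]\label{lem:heat}
There are $c_1,C>0$ and $q_0>6/5$, depending only on $s_0$, with the following property. Let $b$ be divergence-free with $\|b\|_{L^{s_0}(B_1)}\le c_1$. Let $\Theta\in W^{1,q}(B_1)$ for all $q<3/2$, with $\fint_{B_1}\Theta^2\le1$, and let $b\cdot\nabla\Theta-\Delta\Theta$ be a non-negative measure. Then its restriction $m$ to $B_{3/4}$ satisfies
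\[
m(\R^3)+\|\Theta\|_{W^{1,q_0}(B_{3/4})}\le C,\qquad |\Theta|\le C(1+I_2m)\quad\text{a.e.\ in }B_{1/2}.
\]
\end{lemma}

\begin{proof}
We have $b\cdot\nabla\Theta=\Div(b\Theta)$, and $b\Theta$ is bounded in $L^{q_0}(B_1)$ for some $q_0\in(6/5,3/2)$. Testing with a cut-off function bounds the mass of the measure on $B_{7/8}$. Interior estimates for the Laplacian then give the bound in $W^{1,q_0}(B_{3/4})$.

Let $\zeta\in C_c^\infty(B_{3/4};[0,1])$ equal $1$ on $B_{5/8}$, and put $z=\zeta\Theta$. Then $-\Delta z=\zeta m+g-b\cdot\nabla z$, where $\|g\|_{L^1}\le C$ and $g=0$ on $B_{5/8}$. Extend $b$ by zero and set
\[
\hat m=m+|g|,\qquad e=|b||\nabla z|\in L^1,\qquad P=|b|\,I_1,\qquad\kappa=\sup I_1|b|\le Cc_1 .
\]
Representing $z$ by the Newtonian potential gives $|z|\le I_2(\hat m+e)$ and $e\le P\hat m+Pe$. The positive operator $P$ has norm at most $\kappa$ on $L^1$. Choose $c_1$ so that $\kappa\le1/4$. Then $e\le\sum_{n\ge1}P^n\hat m$. The triangle inequality gives
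\[
\frac{|y-x|}{|y-\xi|\,|\xi-x|^2}\le\frac{3}{2|\xi-x|^2}+\frac1{2|y-\xi|^2},
\]
so $I_2Pm'\le2\kappa I_2m'$ for every non-negative measure $m'$. Hence $I_2e\le I_2\hat m$ and $|z|\le2I_2\hat m$. Finally, $I_2|g|\le C$ on $B_{1/2}$.
\end{proof}

For a non-negative measure $m$ on $\R^3$ of finite mass $M$, and for $K>0$, we introduce the closed set
\[
G_K=G_K(m)=\{y\in\R^3:\ m(B_\rho(y))\le K\rho\ \text{ for all }\rho>0\}.
\]

\begin{lemma}[Properties of $G_K$]\label{lem:good}\
\begin{enumerate}
\item[(i)] $\R^3\setminus G_K$ is covered by countably many balls whose radii have sum at most $5M/K$.
\item[(ii)] If $y\in G_K$, $\rho>0$ and $N\ge2$, then $B_\rho(y)\setminus G_{NK}$ is covered by countably many balls whose radii have sum at most $10\rho/N$.
\item[(iii)] If $K\ge M$, then $\int_{G_K\cap B_1}\exp(I_2m/K)\dd y\le C$ with an absolute constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
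To (i): Each $z\notin G_K$ is the center of a ball with $m(B_t(z))>Kt$. Apply Vitali's covering lemma.

To (ii): Each $z\in B_\rho(y)\setminus G_{NK}$ is the center of a ball with $m(B_t(z))>NKt$. Here $t\le\rho$, since otherwise $m(B_t(z))\le m(B_{2t}(y))\le2Kt$. So these balls lie in $B_{2\rho}(y)$, which has mass at most $2K\rho$. Apply Vitali's lemma again.

To (iii): We have $I_2m(y)=\int_0^\infty m(B_\rho(y))\rho^{-2}\dd\rho$. For $t>0$, split this integral at $e^{-t}$ and $1$, and call the first part $U_t(y)$. On $G_K$ we get $I_2m\le U_t+Kt+M$. By Fubini's theorem, $\int_{\R^3}U_t\le CMe^{-2t}$. Hence the set $\{y\in G_K:I_2m(y)>K(t+2)\}$ has measure at most $Ce^{-2t}$.
\end{proof}

The sets in (i) and (ii) are so small that most planes miss them. This is special to dimension three, and it is the basis of the next lemma.

\begin{lemma}[Extension of velocity and stress]\label{lem:ext}
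There are absolute constants $N\ge2$ and $c_2>0$ with the following property. Let $M\le c_2K$ and $1<q_1,q_2<\infty$. Let $v\in W^{1,1}(B_{1/2};\R^3)$ and let $\sigma\in L^1(B_{1/2};\R^{3\times3})$ be divergence-free. Assume that
\[
A_1=\|Dv\|_{L^{q_1}(G_{NK}\cap B_{1/2})}\qquad\text{and}\qquad A_2=\|\sigma^\dev\|_{L^{q_2}(G_{NK}\cap B_{1/2})}
\]
are finite. Then there are fields $\tilde v,\tilde\sigma$ on $B_{1/4}$, a rigid motion $R$ and $c\in\R$ such that
\begin{gather*}
\tilde v=v-R,\qquad\tilde\sigma=\sigma-cI\qquad\text{a.e.\ in }G_K\cap B_{1/4},\\
\Div\tilde\sigma=0,\qquad\|\tilde v\|_{W^{1,q_1}(B_{1/4})}\le C(q_1)A_1,\qquad\|\tilde\sigma\|_{L^{q_2}(B_{1/4})}\le C(q_2)A_2 .
\end{gather*}
\end{lemma}

\begin{proof}
Write $G=G_K$ and $G'=G_{NK}\cap B_{1/2}$. Fix Borel representatives of $v$, $\nabla v$ and $\sigma$.

\textit{Step 1: A graded mesh.} Let $0<\eta\le c_2$ and $\ell=\eta+\dist(\cdot,G)$. This function is $1$-Lipschitz, and $\ell\le6c_2$ by Lemma \ref{lem:good}(i). The maximal closed dyadic cubes $Q$ with $\diam Q\le\min_Q\ell$ tile $\R^3$. By maximality,
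\[
\diam Q\le\ell\le4\diam Q\qquad\text{on }Q .
\]
So the sizes of touching cubes differ by a factor of at most $4$.

Divide the edges of the cubes at all cube vertices lying on them. Triangulate each square which is the intersection of two cubes by joining its subdivided boundary to its center. Then join the triangulated boundary of each cube to the center of that cube. The result is a conforming tetrahedral mesh. Its tetrahedra have finitely many shapes, and each shares a vertex with at most $d$ others, where $d$ is an absolute constant. For a tetrahedron $T\subset Q$ put $\ell_T=\diam Q$, which is comparable to $\diam T$.

\textit{Step 2: Random vertices.} Move each vertex $a$, independently, to a uniformly distributed point $\Phi(a)\in B_{c_0\ell(a)}(a)$. Extend $\Phi$ affinely to each tetrahedron. For a small absolute $c_0\le1/8$ we have $|\nabla\Phi-I|\le1/2$. Thus $\Phi$ is a bi-Lipschitz map of $\R^3$ onto itself, and the tetrahedra $\Phi(T)$ form a conforming, uniformly non-degenerate mesh. Moreover, $\ell\ge\ell_T/2$ on $\Phi(T)$.

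For each $T$ choose a ball $B_T$ of radius $6\ell_T$, centered at a point of $G$, which contains $\Phi(T)$ for every outcome. Let $\mathcal T$ be the finite family of those $T$ which meet $B_{1/3}$. If $c_2$ is small, then $B_T\subset B_{2/5}$ for $T\in\mathcal T$, the corresponding $\Phi(T)$ cover $B_{1/4}$, and $|G\cap B_{1/4}|>0$.

Let $\Sigma$ be a vertex, an edge or a face of $T\in\mathcal T$. Every point $y\in\Sigma$ has a barycentric coordinate which is at least $1/3$. Conditioning on the other vertices, we see that $\Phi(y)$ has a probability density bounded by $C\ell_T^{-3}$. Hence
\begin{equation}\label{eq:exp}
\mathbb E\fint_{\Phi(\Sigma)}g\le C\fint_{B_T}g\qquad\text{for every Borel function }g\ge0 .
\end{equation}

We draw three consequences. First, take mollifications of $v$ and $\sigma$ whose errors in $W^{1,1}(B_{2/5})$ and $L^1(B_{2/5})$ are summable. By \eqref{eq:exp} they converge almost surely at the vertices, and in $L^1$ on edges and faces. So, almost surely, for all $T\in\mathcal T$,
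\begin{equation}\label{eq:ident}
\frac{v(a_1)-v(a_0)}{|a_1-a_0|}\cdot e=\fint_{[a_0,a_1]}(Dv\,e)\cdot e,\qquad\sum_{i=0}^3\int_{\Gamma_i}\sigma n_i=0 .
\end{equation}
Here $[a_0,a_1]$ is any edge of $\Phi(T)$, $e=(a_1-a_0)/|a_1-a_0|$, and $\Gamma_0,\dots,\Gamma_3$ are the faces of $\Phi(T)$, with outer normals $n_i$.

Second, if a face $\Gamma_i$ meets a ball $B_t(z)$ with $t\le\ell_T$, then $\fint_{\Gamma_i}\mathbf 1_{B_{2t}(z)}\ge c(t/\ell_T)^2$. By \eqref{eq:exp} this has probability at most $Ct/\ell_T$. Let $N\ge60$ and apply Lemma \ref{lem:good}(ii) to $B_T$. It follows that
\begin{equation}\label{eq:faces}
\partial\Phi(T)\subset G'
\end{equation}
except with probability $C/N$.

Third, Markov's inequality shows that, except with probability $C/N$,
\begin{equation}\label{eq:markov}
\fint_{\Phi(\Sigma)}g\le N\fint_{B_T}g
\end{equation}
for all vertices, edges and faces $\Sigma$ of $T$ and for each of the four functions
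\[
g=|Dv|\mathbf 1_{G'},\qquad|\sigma^\dev|\mathbf 1_{G'},\qquad|v-(v)_{B_T}|,\qquad|\sigma-(\sigma)_{B_T}| .
\]

The event that \eqref{eq:faces} or \eqref{eq:markov} fails for $T$ depends only on the four vertices of $T$. Fix $N$ so large that its probability is at most $1/(4d)$. By (R5) there is an outcome for which \eqref{eq:ident}--\eqref{eq:markov} hold for all $T\in\mathcal T$. We fix such an outcome.

\textit{Step 3: Interpolation.} Let $\mathcal M$ be the uncentered maximal operator. Let $v_\eta$ be the continuous piecewise affine function which agrees with $v$ at the moved vertices. The matrices $e\otimes e$ of the six edges of $\Phi(T)$ form a basis of $\R^{3\times3}_{\rm sym}$, with uniform bounds. So \eqref{eq:ident}--\eqref{eq:markov} give
\begin{equation}\label{eq:veta}
|Dv_\eta|\le C\mathcal M(|Dv|\mathbf 1_{G'}),\qquad|v_\eta-(v)_{B_T}|\le C\fint_{B_T}|v-(v)_{B_T}|\qquad\text{on }\Phi(T).
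\end{equation}

For the stress we use the lowest order Raviart--Thomas interpolant. Any three of the normals $n_i$ are uniformly linearly independent, and $\sum_i|\Gamma_i|n_i=0$. By \eqref{eq:ident} there is therefore a unique matrix $\sigma_T$ with
\[
\sigma_Tn_i=\fint_{\Gamma_i}\sigma n_i,\qquad i=0,\dots,3 .
\]
Put $\sigma_\eta=\sigma_T$ on $\Phi(T)$. Normal components agree across faces, so $\Div\sigma_\eta=0$ in $B_{1/4}$.

Cauchy's tetrahedron argument now removes the pressure. Let $\pi_i=-\frac13\fint_{\Gamma_i}\operatorname{tr}\sigma$ and $L=\max_i\fint_{\Gamma_i}|\sigma^\dev|$. The second identity in \eqref{eq:ident} reads
\[
\sum_{i=1}^3|\Gamma_i|(\pi_i-\pi_0)\,n_i=\sum_{i=0}^3\int_{\Gamma_i}\sigma^\dev n_i .
\]
Hence $|\pi_i-\pi_0|\le CL$. This gives $|(\sigma_T+\pi_0I)n_i|\le CL$ for all $i$, and so $|\sigma_T^\dev|\le CL$. With \eqref{eq:faces} and \eqref{eq:markov} we obtain
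\begin{equation}\label{eq:seta}
|\sigma_\eta^\dev|\le C\mathcal M(|\sigma^\dev|\mathbf 1_{G'}),\qquad|\sigma_\eta-(\sigma)_{B_T}|\le C\fint_{B_T}|\sigma-(\sigma)_{B_T}|\qquad\text{on }\Phi(T).
\end{equation}

\textit{Step 4: The limit $\eta\to0$.} By (R1) and the maximal theorem there are rigid motions $R_\eta$ and constants $c_\eta$ with
\[
\|v_\eta-R_\eta\|_{W^{1,q_1}(B_{1/4})}\le CA_1,\qquad\|\sigma_\eta-c_\eta I\|_{L^{q_2}(B_{1/4})}\le CA_2 .
\]
If $y\in G\cap\Phi(T)$, then $\ell_T\le2\ell(y)=2\eta$. Let $\eta\to0$ along a sequence. By \eqref{eq:veta}, \eqref{eq:seta} and Lebesgue's differentiation theorem, $v_\eta\to v$ and $\sigma_\eta\to\sigma$ a.e.\ in $G\cap B_{1/4}$. This set has positive measure, so Egorov's theorem shows that $R_\eta$ and $c_\eta$ are bounded. Pass to a subsequence along which they converge, and let $\tilde v$ and $\tilde\sigma$ be weak limits of $v_\eta-R_\eta$ and $\sigma_\eta-c_\eta I$.
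\end{proof}

From now on we fix a generalized solution and $\gamma\in(0,1)$. For $B_r(x)\subset\Omega$ let
\[
\Osc(x,r)=\Big(\fint_{B_r(x)}|\theta-(\theta)_{B_r(x)}|^2\Big)^{1/2},\qquad\underline\theta(x,r)=\essinf_{B_r(x)}\theta .
\]

\begin{lemma}[Decay of the oscillation]\label{lem:decay}
There is $\epsilon\in(0,e^{-1/\gamma})$ with the following property. Suppose that $B_r(x)\subset\Omega$ and $\omega>0$ satisfy
\begin{equation}\label{eq:small}
r\le\epsilon,\qquad r\le\omega\le r^{-1-\delta},\qquad\Osc(x,r)\le\omega,\qquad h(\underline\theta(x,r))\,\omega\log\frac1r\le\epsilon .
\end{equation}
Then $\Osc(x,\tau r)\le\tau^\gamma\omega$ for some $\tau\in[\epsilon,1/2]$.
\end{lemma}

\begin{proof}
Otherwise there are $\epsilon_j\to0$ and $(x_j,r_j,\omega_j)$ satisfying \eqref{eq:small} with $\epsilon_j$, such that
\begin{equation}\label{eq:contra}
\Osc(x_j,\tau r_j)>\tau^\gamma\omega_j\qquad\text{for all }\tau\in[\epsilon_j,1/2].
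\end{equation}
We pass to subsequences without relabeling. In formulas which define functions of $y\in B_1$, the original fields are evaluated at $x_j+r_jy$.

\textit{Step 1: The temperature.} Put
\[
t_j=(\theta)_{B_{r_j}(x_j)},\qquad\Lambda_j=\frac{\omega_j}{r_j^2},\qquad\Theta_j=\frac{\theta-t_j}{\omega_j},\qquad b_j=r_j\Pe\,u,\qquad\mu_j(A)=\frac{\mu(x_j+r_jA)}{r_j^3\Lambda_j}.
\]
Then $r_j^{-1}\le\Lambda_j\le r_j^{-3-\delta}$, $\fint_{B_1}\Theta_j^2\le1$ and $\|b_j\|_{L^{s_0}(B_1)}\le Cr_j^{1-3/s_0}\to0$. The heat equation becomes $b_j\cdot\nabla\Theta_j-\Delta\Theta_j=\mu_j$. Let $m_j$ be the restriction of $\mu_j$ to $B_{3/4}$. Lemma \ref{lem:heat} gives
\begin{equation}\label{eq:pot}
m_j(\R^3)\le C,\qquad|\Theta_j|\le C(1+I_2m_j)\quad\text{a.e.\ in }B_{1/2}.
\end{equation}
Since $q_0>6/5$, we may assume that $\Theta_j\to\Theta$ a.e.\ and in $L^2(B_{3/4})$. We may also assume that $\mu_j\stackrel*\rightharpoonup\mu_\infty$ in $B_{3/4}$ and $p(t_j)\to p_0\in[\alpha,\beta]$. Then
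\begin{equation}\label{eq:limheat}
-\Delta\Theta=\mu_\infty\qquad\text{in }B_{3/4}.
\end{equation}

\textit{Step 2: Inertia and force.} Let $B^j=B_{3r_j/4}(x_j)$ and write $[g]_q=(\fint_{B^j}|g|^q)^{1/q}$. By \eqref{eq:growth}, \eqref{eq:pot} and the dissipation inequality, $[Du]_\alpha\le C\Lambda_j^{1/\alpha}$. Let $U_j$ be the rigid motion closest to $u$ in $L^{\alpha^*}(B^j)$. Korn's and Sobolev's inequalities and the fact that $u\in L^{\alpha^*}(\Omega)$ give
\[
[u-U_j]_{\alpha^*}\le Cr_j\Lambda_j^{1/\alpha},\qquad[U_j]_{\alpha^*}\le2[u]_{\alpha^*}\le Cr_j^{1-3/\alpha}.
\]
Put $\hat F_j=F(u)-\Rey\,U_j\otimes U_j$. Since $2\alpha'<\alpha^*$ when $\Rey>0$,
\begin{equation}\label{eq:Fsmall}
\Lambda_j^{-1/\alpha'}[\hat F_j]_{\alpha'}\le C\Lambda_j^{-1/\alpha'}+C\,\Rey\,r_j^{2-3/\alpha}\Lambda_j^{2/\alpha-1}\to0 .
\end{equation}
For the last term we used \eqref{eq:delta} if $\alpha<2$, and $\Lambda_j\ge1$ if $\alpha\ge2$.

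As $\nabla U_j$ is skew-symmetric, the smooth field $Z_j=U_j\otimes U_j+\frac12|U_j|^2I$ is divergence-free, and $\Div(Z_ju)=(U_j\otimes U_j):Du$. So the symmetric field $\hat\sigma_j=\sigma+\Rey\,Z_j$ satisfies
\begin{equation}\label{eq:hat}
\Div\hat\sigma_j=0,\qquad\hat\sigma_j^\dev=S-\hat F_j^\dev,\qquad\mu=\Div(\hat\sigma_ju)+\hat F_j:Du .
\end{equation}

\textit{Step 3: Weighted strain and stress.} Let $g_j(t)=k(t)\Lambda_j^{-1/p(t)}$ and $\bar g_j=g_j(t_j)$. Define
\begin{gather*}
v_j=\frac{\bar g_j}{r_j}u,\qquad\sigma_j=\frac{\hat\sigma_j}{\Lambda_j\bar g_j},\qquad F_j=\frac{\hat F_j}{\Lambda_j\bar g_j},\qquad p_j=p(\theta),\\
w_j=\frac{g_j(\theta)}{\bar g_j},\qquad X_j=g_j(\theta)Du,\qquad Y_j=\frac{S}{\Lambda_jg_j(\theta)} .
\end{gather*}
The fields $v_j$ and $\sigma_j$ are divergence-free, and \eqref{eq:hat} gives
\begin{equation}\label{eq:resc}
Dv_j=w_j^{-1}X_j,\qquad\sigma_j^\dev=w_jY_j-F_j^\dev,\qquad\mu_j=\Div(\sigma_jv_j)+F_j:Dv_j .
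\end{equation}
We have $\Lambda_j\bar g_j\ge c\Lambda_j^{1/\alpha'}$ and $F_j:Dv_j=\Lambda_j^{-1}\hat F_j:Du$. Hence \eqref{eq:Fsmall} and the bound on $[Du]_\alpha$ imply
\begin{equation}\label{eq:Fj}
\|F_j\|_{L^{\alpha'}(B_{3/4})}+\|F_j:Dv_j\|_{L^1(B_{3/4})}\to0 .
\end{equation}
On $B_{r_j}(x_j)$ both $\theta$ and $t_j$ are at least $\underline\theta(x_j,r_j)$. Also $\log\Lambda_j\le4\log(1/r_j)$. So \eqref{A3} and \eqref{eq:small} yield
\begin{equation}\label{eq:weight}
|\log w_j|+|p_j-p(t_j)|\le C\,h(\underline\theta(x_j,r_j))\,\omega_j|\Theta_j|\,(1+\log\Lambda_j)\le C\epsilon_j|\Theta_j| .
\end{equation}
In particular, $w_j\to1$ and $p_j\to p_0$ a.e.\ in $B_{3/4}$.

Put $W_j(y,X)=\Lambda_j^{-1}W(\theta,X/g_j(\theta))$. Its conjugate is $W_j^*(y,Y)=\Lambda_j^{-1}W^*(\theta,\Lambda_jg_j(\theta)Y)$. The dissipation inequality therefore reads $\mu_j\ge W_j(\cdot,X_j)+W_j^*(\cdot,Y_j)$. By \eqref{eq:asym},
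\[
\big|W_j(y,X)-\tfrac1{p_j}|X|^{p_j}\big|\le\eta|X|^{p_j}+C_\eta\Lambda_j^{-1}\qquad\text{for every }\eta>0 .
\]
Thus Lemma \ref{lem:lsc} applies on $B_{3/4}$. We get $X_j\rightharpoonup X$ in $L^\alpha$, $Y_j\rightharpoonup Y$ in $L^{\beta'}$, and
\begin{equation}\label{eq:lower}
\mu_\infty\ge\tfrac1{p_0}|X|^{p_0}+\tfrac1{p_0'}|Y|^{p_0'} .
\end{equation}

\textit{Step 4: Identification of $X$ and $Y$.} Let $K_j=\epsilon_j^{-1/2}$, $G^j=G_{K_j}(m_j)$ and $H^j=G_{NK_j}(m_j)\cap B_{1/2}$. Fix $a<\infty$. Since $\epsilon_jK_j\to0$, \eqref{eq:pot} and \eqref{eq:weight} give
\[
w_j^a+w_j^{-a}\le C\exp\big(I_2m_j/(NK_j)\big)\qquad\text{a.e.\ in }B_{1/2}
\]
for large $j$. By Lemma \ref{lem:good}(iii), $w_j$ and $w_j^{-1}$ are then bounded in $L^a(H^j)$.

As $\beta<\alpha^*$, we can choose $q_1\in(1,\alpha)$ and $q_2\in(1,\beta')$ with $q_2'<q_1^*$. By \eqref{eq:resc}, \eqref{eq:Fj} and H\"older's inequality, for large $j$,
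\[
\|Dv_j\|_{L^{q_1}(H^j)}+\|\sigma_j^\dev\|_{L^{q_2}(H^j)}\le C .
\]
Let $\tilde v_j,\tilde\sigma_j,R_j,c_j$ be given by Lemma \ref{lem:ext}. On $B_{1/4}$ we may assume that
\[
\tilde v_j\rightharpoonup v\ \text{ in }W^{1,q_1},\qquad\tilde v_j\to v\ \text{ in }L^{q_2'},\qquad\tilde\sigma_j\rightharpoonup\sigma_\infty\ \text{ in }L^{q_2},
\]
and then $\Div\sigma_\infty=0$. Almost everywhere on $G^j\cap B_{1/4}$ we have $D\tilde v_j=Dv_j$ and $\tilde\sigma_j^\dev=\sigma_j^\dev$. Moreover, $|B_{1/4}\setminus G^j|\to0$ by Lemma \ref{lem:good}(i). By \eqref{eq:resc}, the differences $D\tilde v_j-X_j$ and $\tilde\sigma_j^\dev-Y_j$ therefore tend to zero in measure. They are bounded in $L^{q_1}$ and $L^{q_2}$, respectively, so
\[
Dv=X,\qquad\sigma_\infty^\dev=Y\qquad\text{in }B_{1/4}.
\]
As $X$ and $Y$ take values in $\M$, the field $v$ is divergence-free and $\sigma_\infty$ is symmetric.

\textit{Step 5: The energy identity.} Project the balls of Lemma \ref{lem:good}(i), which cover $\R^3\setminus G^j$, onto the three coordinate axes. Let $J_j\subset\R$ be the union of all these intervals. Then $|J_j|\le C/K_j\to0$. For $\phi\in C_c^\infty(B_{1/4})$ put
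\[
\chi_j(t)=\int_0^t\mathbf 1_{\R\setminus J_j},\qquad\phi_j(y)=\phi\big(\chi_j(y_1),\chi_j(y_2),\chi_j(y_3)\big).
\]
The functions $\phi_j$ are uniformly Lipschitz, and for large $j$ they are supported in a fixed compact subset of $B_{1/4}$. We have $\phi_j\to\phi$ uniformly and $\nabla\phi_j\to\nabla\phi$ in measure. All three coordinates of a point outside $G^j$ lie in $J_j$, so $\nabla\phi_j=0$ a.e.\ outside $G^j$.

Since $\sigma_j$ is symmetric and $\sigma_j$, $v_j$, $R_j$ are divergence-free,
\[
\Div(\sigma_jv_j)=\Div\big((\sigma_j-c_jI)(v_j-R_j)\big).
\]
The last identity in \eqref{eq:resc} extends to Lipschitz test functions by mollification. Hence
\[
\int\phi_j\dd\mu_j=-\int(\tilde\sigma_j\tilde v_j)\cdot\nabla\phi_j\dd y+\int\phi_j\,F_j:Dv_j\dd y .
\]
By Step 4 and \eqref{eq:Fj} we can pass to the limit, and we find $\mu_\infty=\Div(\sigma_\infty v)$ in $B_{1/4}$.

\textit{Step 6: Conclusion.} By \eqref{eq:lower}, Proposition \ref{prop:test} applies with the constant exponent $p_0$. It gives $\mu_\infty=Y:X$ in $B_{1/4}$. Comparison with \eqref{eq:lower} forces equality in Young's inequality, so
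\[
Y=|Dv|^{p_0-2}Dv,\qquad\mu_\infty=|Dv|^{p_0}\qquad\text{in }B_{1/4}.
\]
By (R1), $v\in W^{1,p_0}(B_{1/4})$. Since $\Div\sigma_\infty=0$, (R4) shows that $\mu_\infty\in L^3_\loc(B_{1/4})$. By \eqref{eq:limheat}, $\Theta\in W^{2,3}_\loc(B_{1/4})$. So $\Theta$ is H\"older continuous near $0$ with every exponent below $1$. But \eqref{eq:contra} gives $\fint_{B_\tau}|\Theta-(\Theta)_{B_\tau}|^2\ge\tau^{2\gamma}$ for all $\tau\in(0,1/2]$. This is a contradiction.
\end{proof}

It remains to verify \eqref{eq:small}. The sign of the heat source makes this possible near every point.

\begin{lemma}[Choice of a scale]\label{lem:scale}
For every $x_0\in\Omega$ there are $r,\omega>0$ such that $B_{2r}(x_0)\subset\Omega$ and \eqref{eq:small} holds for all $x\in B_r(x_0)$.
\end{lemma}

\begin{proof}
Put $b=\Pe\,u$, $\rho_l=4^{-l}$ and $t_l=\underline\theta(x_0,\rho_l)$ for large $l\in\mathbb N$. The sequence $t_l$ is non-decreasing. We claim that (R3) applies to $z=\theta-t_l$ on $B_{\rho_l}(x_0)$, although $z$ need not lie in $H^1_\loc$.

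Let $z_i$ and $e_i$ be mollifications of $z$ and of $b\cdot\nabla z\in L^1$, and let $H_n(t)=n(1-e^{-t/n})$. Since $\mu\ge0$ and $H_n$ is increasing and concave, $-\Delta H_n(z_i)\ge-H_n'(z_i)e_i$ locally in the ball. Testing with $\zeta^2(n-H_n(z_i))$, where $\zeta$ is a cut-off function, bounds $H_n(z_i)$ in $H^1_\loc$. In the limit we get $H_n(z)\in H^1_\loc$ and $b\cdot\nabla H_n(z)-\Delta H_n(z)\ge0$. Apply (R3) to $H_n(z)$ and let $n\to\infty$. This proves the claim, and so
\[
\Osc(x_0,\rho_{l+1})\le\Big(\fint_{B_{\rho_{l+1}}(x_0)}(\theta-t_l)^2\Big)^{1/2}\le C(t_{l+1}-t_l).
\]
As $h$ is non-increasing,
\[
\sum_lh(t_{l+1})\,\Osc(x_0,\rho_{l+1})\le C\sum_l\int_{t_l}^{t_{l+1}}h\le C\int_0^\infty h<\infty .
\]
The harmonic series diverges. Hence $l\,h(t_l)\,\Osc(x_0,\rho_l)\to0$ along a subsequence.

For $l$ in this subsequence put $r=\rho_l/2$ and $\omega=\max\{3\Osc(x_0,\rho_l),r\}$. If $x\in B_r(x_0)$, then $\Osc(x,r)\le\omega$ and $\underline\theta(x,r)\ge t_l$. Therefore
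\[
h(\underline\theta(x,r))\,\omega\log\frac1r\le C\,l\,h(t_l)\,\Osc(x_0,\rho_l)+h(0)\,r\log\frac1r\to0 .
\]
Finally, $\theta\in L^q(\Omega)$ for all $q<3$. Choosing $q>\max\{2,3/(1+\delta)\}$ gives $\omega\le Cr^{-3/q}\le r^{-1-\delta}$ for large $l$. So \eqref{eq:small} holds once $l$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
We proceed in three parts.
\begin{enumerate}
\item[(i)] \textit{Temperature.} Suppose that $(x,r,\omega)$ satisfies \eqref{eq:small}, and let $\tau$ be given by Lemma \ref{lem:decay}. Then $(x,\tau r,\tau^\gamma\omega)$ satisfies \eqref{eq:small} too. Indeed, $h(\underline\theta(x,\tau r))\le h(\underline\theta(x,r))$, and $\rho^\gamma\log(1/\rho)$ is increasing for $\rho<e^{-1/\gamma}$. We may therefore iterate the lemma. All ratios $\tau$ lie in $[\epsilon,1/2]$, so
\[
\Osc(x,\rho)\le C(\epsilon)\,(\rho/r)^\gamma\omega\qquad\text{for all }\rho\le r .
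\]
By Lemma \ref{lem:scale} this holds, with the same $r$ and $\omega$, for all $x$ near any given point. Campanato's criterion gives $\theta\in C^{0,\gamma}_\loc(\Omega)$.

\item[(ii)] \textit{Constitutive law and heat source.} The exponent $p(\theta)$ is now locally H\"older continuous. By \eqref{eq:growth} and the dissipation inequality, $|Du|^{p(\theta)}+|S|^{p(\theta)'}\in L^1(\Omega)$. Also $F(u)\in L^{\alpha'}$, $\sigma\in L^{\beta'}$ and $u\in L^\beta$. Proposition \ref{prop:test} and Definition \ref{def:gen}(iv) give
\[
\mu=\sigma^\dev:Du+F(u):Du=S:Du .
\]
The dissipation inequality becomes $S:Du\ge W(\theta,Du)+W^*(\theta,S)$ a.e. Hence $S=W_{,E}(\theta,Du)$.

\item[(iii)] \textit{Velocity.} By (i) and the rescaled form of Lemma \ref{lem:heat}, $\mu(B_\rho(x))\le C\rho^{1+\gamma}$ for small $\rho$, locally uniformly in $x$. Thus $\fint_{B_\rho(x)}|Du|^\alpha\le C\rho^{\gamma-2}$. By (R1) there is a rigid motion $R$ with
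\[
\Big(\fint_{B_\rho(x)}|u-R|^\alpha\Big)^{1/\alpha}\le C\rho^\lambda,\qquad\lambda=1-\frac{2-\gamma}\alpha .
\]
For $\gamma$ close to $1$ we have $\lambda\in(0,1)$, and Campanato's criterion for affine approximation gives $u\in C^{0,\lambda}_\loc$. Since $\gamma<1$ is arbitrary, every $\lambda<1-1/\alpha$ is covered.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Lemma \ref{lem:gen} provides a generalized solution with $\mu(\Omega)\le\int_\Omega f\cdot u\dd x$. By Theorem \ref{thm:reg} it is a weak solution with $\mu=S:Du$, and it has the stated regularity.
\end{proof}

\end{document}
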